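\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CHW}{\widetilde{\mathrm{CH}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\HZt}{\widetilde{\mathrm{H}}\mathbb{Z}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\KM}{\mathbf{K}^{\mathrm{M}}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bU}{\mathbf{U}}
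\newcommand{\bUt}{\widetilde{\mathbf{U}}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\PPt}{\widetilde{\mathfrak{P}}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\pf}{\langle\!\langle t\rangle\!\rangle}

\begin{document}

\title{A Pontryagin square from Chow rings to Chow--Witt rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the square of every cycle class on a smooth variety has a natural lift to the Chow--Witt ring. In $\bI$-cohomology the lift is a ring homomorphism, and over $\mathbb{R}$ it refines the restriction of complex cycle classes to the real points. It follows that the Chow--Witt Pontryagin classes of any vector bundle are determined by its Chern classes, and that squaring in $\bI$- and $\bW$-cohomology modulo $2$ factors through the Chow ring. The operation comes from an exact tensor functor on motives which imitates complex realization over any perfect field of characteristic $\neq 2$. The same functor gives a Witt-valued trace on Chow correspondences, and shows that the quadratic Euler characteristic of a smooth projective variety depends only on its Chow motive modulo $2$.
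\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Chow--Witt rings of $\BGL_n$ and of the finite Grassmannians were computed by Wendt \cite{wendt}, after the special linear and symplectic groups had been treated in \cite{hw}. Flag varieties and further classifying spaces followed, cf.~\cite{hmw,bw}. A central role in these computations is played by the Pontryagin classes, which lift the squares of the mod $2$ Chern classes and obey the same Whitney formula as the Chern classes. We show that this reflects a relation between the Chow ring and the Chow--Witt ring which holds for all cycles on all smooth varieties. It has the consequence that two basic families of quadratic invariants, Pontryagin classes and Euler characteristics, are determined by ordinary intersection theory.

\subsection{Squares of algebraic cycles}
A Chow--Witt cycle is an algebraic cycle with quadratic forms as multiplicities, and most cycle classes admit no such enhancement. Our main result is that their squares always do, in a canonical way. We write $\op{h}\colon\CH^q\to\CHW{}^q$ for the hyperbolic map. The Pontryagin classes $\op{p}_i\in\CHW{}^{2i}$ are indexed as in \cite{hw,wendt}.

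\begin{theorem}
\label{thm:main}
Assume that $F$ is a perfect field with $\op{char}F\neq 2$. For smooth $F$-schemes $X$ and $n\geq 0$ there are maps
\[
\PPt\colon \CH^n(X)\to\CHW{}^{2n}(X)
\]
which commute with all pullbacks, are multiplicative, and preserve $0$ and $1$. Denote by $\PP(x)$ the image of $\PPt(x)$ in $\HH^{2n}(X,\bI^{2n})$. Then the following hold.
\begin{enumerate}
\item The image of $\PPt(x)$ in $\CH^{2n}(X)$ is $x^2$.
\item The map $\PP$ is additive. Hence it is a degree-doubling ring homomorphism $\CH^\bullet(X)\to\HH^\bullet(X,\bI^\bullet)$.
\item If $x$ is the image of $a\in\CHW{}^n(X)$, then $\PP(x)\equiv a^2$ modulo $2\cdot\HH^{2n}(X,\bI^{2n})$.
\item There are universal signs $\epsilon_i$ and integral polynomials $q_i$ such that every vector bundle $\mathscr{E}$ on $X$ satisfies
\[
\op{p}_i(\mathscr{E})=\langle\epsilon_i\rangle\,\PPt(\op{c}_i(\mathscr{E}))+\op{h}\bigl(q_i(\op{c}_1(\mathscr{E}),\dots,\op{c}_{2i}(\mathscr{E}))\bigr)\quad\text{in }\CHW{}^{2i}(X).
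\]
\item For $F=\mathbb{R}$, the real cycle class of $\PP(x)$ is the restriction to $X(\mathbb{R})$ of the cycle class of $x$ in $\HH^{2n}(X(\mathbb{C}),\mathbb{Z})$, up to a sign depending only on $n$.
\end{enumerate}
\end{theorem}

We call $\PPt$ the \emph{Pontryagin square}. By (4), two vector bundles with the same Chern classes have the same Pontryagin classes in the Chow--Witt ring, whatever the field and whatever torsion the Chow ring has. Part (5) is an integral and algebraic refinement of a classical fact: modulo $2$, a complex cycle class restricts to the square of the Borel--Haefliger class, cf.~\cite{ak}.

After inverting $2$, the $\bW$-cohomology of a smooth scheme is the cohomology of its real spectrum \cite{jacobson}; for quotient stacks see \cite{mmw}. Theorem~\ref{thm:main} gives a general structure result at the remaining prime. Write $\Ch=\CH/2$, and let $\rho\colon\HH^q(X,\bI^q)\to\Ch^q(X)$ be the reduction morphism.

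\begin{theorem}
\label{thm:frobenius}
Let $X$ be a smooth scheme or a smooth quotient stack over $F$, and let $J\subseteq\Ch^\bullet(X)$ be the ideal generated by the image of $\op{Sq}^2$. Then $\rho$ and $\PP$ induce ring homomorphisms
\[
\HH^\bullet(X,\bI^\bullet)/2\ \rightleftarrows\ \Ch^\bullet(X)
\qquad\text{and}\qquad
\HH^\bullet(X,\bW)/2\ \rightleftarrows\ \Ch^\bullet(X)/J,
\]
and each of the four composites is the Frobenius $z\mapsto z^2$. Moreover, every class of odd degree in $\HH^\bullet(X,\bW)$ has square zero.
\end{theorem}

In particular, the two rings in each pair have the same perfection and the same prime spectrum. A single Frobenius suffices, independently of the dimension of $X$ and the cohomological dimension of $F$. If $-1$ is a square in $F$, then $2=0$ in $\bI$-cohomology, and we get the exact formula $a^2=\PP(\rho(a))$.

\subsection{Quadratic Euler characteristics}
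The second application concerns the quadratic Euler characteristic $\chi(X)\in\op{GW}(F)$ of a smooth projective scheme. It is defined as a trace in the stable motivic homotopy category. The corresponding trace in the category of motives is an integer, and only records the rank of $\chi(X)$. In Theorem~\ref{thm:trace} we construct a different trace on motives, with values in $\op{W}(F)$, which recovers the rest.

\begin{theorem}
\label{thm:euler}
If two smooth projective $F$-schemes $X$ and $Y$ have isomorphic Chow motives with $\mathbb{Z}/2$-coefficients, then $\chi(X)=\chi(Y)$ in $\op{GW}(F)$.
\end{theorem}

The isomorphism is not required to respect Poincar\'e duality. Nevertheless it forces the intersection forms on middle Hodge cohomology to be Witt equivalent, cf.~Corollary~\ref{cor:hodge}. With $\mathbb{Z}[1/2]$-coefficients the theorem is false, cf.~Example~\ref{ex:biquadratic}.

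\subsection{Weil restriction as a substitute for complex points}
The construction is modelled on the following observation. The complex points of a variety are the real points of its Weil restriction from $\mathbb{C}$ to $\mathbb{R}$, and complex cycles are oriented because norms of complex numbers are positive. Over an arbitrary field we use the generic quadratic extension $F(\sqrt t)/F(t)$. The replacement for positivity is that norms act trivially on the Witt ring modulo the annihilator of $\pf=\langle1,-t\rangle$. With these coefficients, Weil restriction becomes an exact tensor functor on motives, cf.~Theorem~\ref{thm:functor}. Since $t$ is generic, the resulting classes can be specialized to $F$ without losing any part of the Witt ring of $F$.

The closest earlier work is that on multiplicative transfers. These were constructed by Fulton and MacPherson for Chow groups \cite{fm}, by Karpenko for Chow motives \cite{karpenko}, and by Rost for Grothendieck--Witt rings \cite{rost}. Bachmann and Hoyois \cite{bh} constructed norms for motivic spectra and Chow--Witt groups, and we use their norm functor throughout. In these constructions, a quadratic output requires a quadratic input. The new step is Proposition~\ref{prop:key}, which removes this requirement. The idea that a norm becomes additive once transfers are killed is familiar from equivariant homotopy theory, cf.~\cite{hhr}.

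\emph{Structure of the paper:}
Section~\ref{sec:recall} collects the results we use. The tensor functor and the specialization maps are set up in Section~\ref{sec:functor}, and Theorems~\ref{thm:main} and \ref{thm:frobenius} are proved in Section~\ref{sec:proofs}. The results on traces are stated in Section~\ref{sec:traces}, together with examples, and proved in Section~\ref{sec:traceproofs}.

\section{Recollection on Chow--Witt rings and norms}
\label{sec:recall}

The field $F$ is always perfect with $\op{char}F\neq2$. Smooth schemes are quasi-projective, and sheaf cohomology is taken in the Nisnevich topology. The cohomology of a quotient stack is defined through smooth approximations as in \cite{hw}, so natural operations and the identities between them extend from schemes to quotient stacks.

\subsection{Chow--Witt rings and characteristic classes}
The Milnor--Witt sheaf $\KMW_j$ is the fiber product of $\bI^j$ and $\KM_j$ over $\KM_j/2$, where $\bI^j=\bW$ for $j\leq0$. In particular, the kernel of $\KMW_j\to\KM_j$ is $\bI^{j+1}$. The maps
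\[
\CHW{}^q(X)=\HH^q(X,\KMW_q)\to\HH^q(X,\bI^q)\to\HH^q(X,\bI^{q-1})\cong\HH^q(X,\bW)
\]
are surjective. The kernel of the second one is the image of the Bockstein map $\beta\colon\Ch^{q-1}(X)\to\HH^q(X,\bI^q)$, and $\rho\beta=\op{Sq}^2$. A hyperbolic class $\op{h}(x)$ maps to $2x$ in the Chow ring and to $0$ in $\bI$-cohomology. The ring $\HH^\bullet(X,\bI^\bullet)=\bigoplus_q\HH^q(X,\bI^q)$ is graded-commutative. For all this, cf.~\cite[Section 2]{hw} and \cite[Section 2]{wendt}.

The class $\op{p}_i(\mathscr{E})$ is the $i$-th characteristic class of the symplectic bundle $\mathscr{E}\oplus\mathscr{E}^\vee$. The total Pontryagin class is multiplicative. The image of $\op{p}_i(\mathscr{E})$ in the Chow ring is $\pm\op{c}_{2i}(\mathscr{E}\oplus\mathscr{E}^\vee)$, which has the form $\op{c}_i^2+2q_i(\op{c}_1,\dots,\op{c}_{2i})$. This defines the polynomials $q_i$. We need the following part of the main computation of \cite{wendt}.

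\begin{proposition}
\label{prop:bgl}
The map $\CHW{}^q(\BGL_r)\to\HH^q(\BGL_r,\bW)\times\CH^q(\BGL_r)$ is injective, and
\[
\HH^\bullet(\BGL_r,\bW)=\op{W}(F)[\op{p}_2,\op{p}_4,\dots,\op{p}_{2\lfloor r/2\rfloor}].
\]
In $\bW$-cohomology, a bundle of rank $2$ with Euler class $\op{e}$ has $\op{p}_1=0$ and $\op{p}_2=\epsilon\op{e}^2$, for a sign $\epsilon$ fixed by the orientation conventions.
\end{proposition}

\subsection{Homotopy modules and motives}
Let $k$ be a perfect field, let $\SH(k)$ be the stable motivic $\infty$-category with unit $\mathbf{1}$, and put $T=\mathbb{A}^1/(\mathbb{A}^1\setminus0)$. The heart of the homotopy $t$-structure consists of the homotopy modules, and $\pi_0(\mathbf{1})=\KMW$, cf.~\cite{morel:intro,morel}. For a homotopy module $\mathbf{F}$ we have $[\Sigma^\infty Y_+,T^n\wedge\mathbf{F}]=\HH^n(Y,\mathbf{F}_n)$. The functor $\pi_0$ from connective spectra to the heart is a symmetric monoidal left adjoint. Every quotient of $\KMW$ is a commutative ring in the heart, hence an $E_\infty$-ring in $\SH(k)$.

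The \emph{very effective} spectra are those generated under colimits by the $\Sigma^\infty Y_+$. They are connective. An effective spectrum $E$ is very effective if and only if $\pi_i(E)_0=0$ for $i<0$, cf.~\cite[Proposition 4 and the subsequent remarks]{bachmann}.

The motivic cohomology spectrum $\HZ$ and its Milnor--Witt version $\HZt$ are the effective covers of $\KM$ and $\KMW$, cf.~\cite{bachmann}. They are very effective, their $\pi_0$ is $\KM$ resp.\ $\KMW$, and they satisfy $\pi_i(-)_j=0$ for $i\neq0$ and $j\leq0$. By the Gersten resolution, $\HH^c(Y,\pi_i(-)_n)=0$ for $i\neq0$ and $c\geq n$. Truncation therefore induces compatible isomorphisms
\begin{equation}
\label{eq:represent}
[\Sigma^\infty Y_+,T^n\wedge\HZ]\cong\CH^n(Y),\qquad [\Sigma^\infty Y_+,T^n\wedge\HZt]\cong\CHW{}^n(Y).
\end{equation}

We write $\DM(k)$ for the category of $\HZ$-modules, with $\M(Y)=\HZ\wedge\Sigma^\infty Y_+$ and $\mathbb{Z}(n)[2n]=\HZ\wedge T^n$. For smooth projective $Y$ the spectrum $\Sigma^\infty Y_+$ is dualizable. Morphisms between the motives of such schemes are therefore motivic cohomology groups, and agree with the morphisms in Voevodsky's category, cf.~\cite{ro}. So they are the Chow correspondences of degree $0$, cf.~\cite[Lecture 20]{mvw}.

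\subsection{Norm functors}
Let $p\colon\op{Spec}L\to\op{Spec}K$ be a quadratic extension of perfect fields, with Galois involution $\sigma$ and Weil restriction $\R$. Bachmann and Hoyois construct a functor $\N=p_\otimes\colon\SH(L)\to\SH(K)$ with the following properties, cf.~\cite[Sections 3--6]{bh}.
\begin{itemize}
\item[(N1)] $\N$ is symmetric monoidal and preserves sifted colimits and the zero object. Norms and pullbacks are functorial on the $2$-category of spans of schemes whose forward leg is finite \'etale.
\item[(N2)] For $Y$ smooth and $Z\subseteq Y$ closed, $\N$ sends $\Sigma^\infty Y/(Y\setminus Z)$ to $\Sigma^\infty\R Y/(\R Y\setminus\R Z)$. In particular it sends $\Sigma^\infty Y_+$ to $\Sigma^\infty\R Y_+$, and the Thom spectrum of a vector bundle $V$ to that of $\R V$.
\item[(N3)] $\N(E\oplus E')\simeq\N(E)\oplus\N(E')\oplus p_\sharp(E\wedge\sigma^\ast E')$.
\item[(N4)] $p^\ast\N(E)\simeq E\wedge\sigma^\ast E$.
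\end{itemize}
The spectra $\Sigma^\infty Y_+$ are closed under finite sums, so they generate the very effective spectra under sifted colimits. Hence $\N$ preserves very effective spectra.

\section{A realization functor for motives}
\label{sec:functor}

\subsection{The coefficients}
From now on $K$ is the perfect closure of $F(t)$, and $L=K(\sqrt t)$. Note that $L$ is the perfect closure of $F(\varpi)$, where $\varpi=2\sqrt t$. In characteristic $\ell>0$, the field $K$ is the union of the rational function fields $F(t_m)$ with $t_m^{\ell^m}=t$. We write the arguments about residues and specializations for $F(t)$. They pass to the union, because $\ell$ is odd and so $\pm t_m=(\pm t_{m+1})^\ell$ and $\langle t_m\rangle=\langle t\rangle$.

For an $F$-scheme $X$ we abbreviate $\R X=\R(X_L)$. There is a closed immersion $\Delta\colon X_K\to\R X$, which over $L$ becomes the diagonal of $X_L\times X_L$. The basis $1,\sqrt t$ identifies $\R\mathbb{A}^1$ with $\mathbb{A}^2$, and hence $\N(T^n)$ with $T^{2n}$.

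\begin{definition}
On smooth $K$-schemes, let $\bA_j$ be the kernel of the multiplication $\pf\colon\bI^j\to\bI^{j+1}$. We set
\[
\bU_j=\bI^j/\bA_j\qquad\text{and}\qquad\bUt_j=\KMW_j/\bA_{j+1}\ \subseteq\ \bU_j\times\KM_j.
\]
\end{definition}

Multiplication by $\pf$ is a morphism of homotopy modules, so $\bUt$ and $\bU$ are quotients of the homotopy module $\KMW$. Since $\pf$ vanishes over $L$, we have
\begin{equation}
\label{eq:overL}
p^\ast\bU=0\qquad\text{and}\qquad p^\ast\bUt=\KM.
\end{equation}
If $Y$ is smooth over $K$ and $u$ is a unit on $Y_L$, then $\op{N}_{L/K}(u)$ is a similarity factor of the norm form $\pf$. Thus $\langle\op{N}_{L/K}(u)\rangle-1$ is a section of $\bA_1$, that is,
\begin{equation}
\label{eq:positive}
\langle\op{N}_{L/K}(u)\rangle=1\quad\text{in }\bUt_0(Y).
\end{equation}

\subsection{The norm of motivic cohomology}
For a very effective spectrum $E$ over $L$, denote by $\Pi(E)$ the homotopy module $\pi_0(\N E)$. We have $\Pi(\mathbf{1})=\KMW$.

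\begin{lemma}
\label{lem:pi}
Let $D\to A\to B$ be a cofiber sequence of very effective spectra over $L$. Then $\Pi(A)\to\Pi(B)$ is an epimorphism. If $\pi_0(D)_0=0$, it is an isomorphism.
\end{lemma}

\begin{proof}
The cofiber $B$ is the geometric realization of the bar construction $A\oplus D^{\oplus\bullet}$. By (N1), $\Pi(B)$ is the coequalizer of two maps $\Pi(A\oplus D)\rightrightarrows\Pi(A)$. This proves the first claim. The two maps have a common section $s$, induced by the inclusion of $A$. If $\pi_0(D)_0=0$, then $\Sigma^{-1}D$ is very effective. The first claim, applied to $\Sigma^{-1}D\xrightarrow{0}A\to A\oplus D$, shows that $s$ is an epimorphism. So the two maps coincide.
\end{proof}

\begin{proposition}
\label{prop:key}
\begin{enumerate}
\item The unit $\KMW\to\Pi(\HZt)$ is an isomorphism.
\item The unit $\KMW\to\Pi(\HZ)$ is an epimorphism, and the projection $\KMW\to\bUt$ factors through it.
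\item The spaces of $E_\infty$-maps $\N(\HZ)\to\bUt$ and $\N(\HZ)\to\bU$ are contractible.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The fiber $D$ of $\mathbf{1}\to\HZt$ is effective and has $\pi_i(D)_0=0$ for $i\leq0$. So Lemma~\ref{lem:pi} applies.

(2) Let $C$ be the cofiber of the Hopf map $\eta\colon\Sigma^\infty\mathbb{G}_{\op{m}}\to\mathbf{1}$ over $L$. By Lemma~\ref{lem:pi}, $\Pi(C)$ is a quotient of $\KMW$. The spectrum $T\wedge C\simeq\Sigma^\infty\mathbb{P}^2$ is the Thom spectrum of $\mathscr{O}(1)$ on $\mathbb{P}^1_L$, and $\mathbf{1}\to C$ corresponds to the inclusion of a fiber. The Thom class gives a map $C\to\HZ$ which extends the unit. We have $\pi_0(C)=\KMW/\eta=\KM$ and $\pi_1(\HZ)_0=0$. Hence the fiber $D$ of $C\to\HZ$ is effective with $\pi_i(D)_0=0$ for $i\leq0$, and Lemma~\ref{lem:pi} gives $\Pi(C)\cong\Pi(\HZ)$.

It remains to extend the unit of $\bUt$ along $\mathbf{1}\to\N(C)$. By (N2), $T^2\wedge\N(C)$ is the Thom spectrum of the rank $2$ bundle $V=\R\mathscr{O}(1)$ on $Q=\R\mathbb{P}^1$. By purity,
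\[
[\N(C),\bUt]=\HH^2_Q(V,\bUt_2)=\HH^0(Q,\bUt_0(\det V)).
\]
Here a local trivialization of $V$ identifies $\bUt_0(\det V)$ with $\bUt_0$, and a change of trivialization $g$ acts by $\langle\det g\rangle$. The bundle $V$ is the direct image of a line bundle along the finite map $Q_L\to Q$. That line bundle is trivial on the preimages of the members of some Zariski cover of $Q$. The resulting transition functions of $V$ are multiplications by units $u$ on open subsets of $Q_L$, and they have determinant $\op{N}_{L/K}(u)$. By \eqref{eq:positive}, the local sections $1$ glue. The resulting map $\N(C)\to\bUt$ restricts to the unit on a fiber, as required.

(3) The ring $\N(\HZ)$ is connective and the targets lie in the heart. So the spaces in question are the sets of ring homomorphisms out of $\Pi(\HZ)$. By (2), each has exactly one element.
\end{proof}

\subsection{The functor}
For $E\in\DM(F)$, the spectrum $\N(E_L)$ is a module over $\N(\HZ)$. Using Proposition~\ref{prop:key}(3), we define
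\[
\widetilde\Phi(E)=\bUt\wedge_{\N(\HZ)}\N(E_L)\qquad\text{and}\qquad\Phi(E)=\bU\wedge_{\N(\HZ)}\N(E_L).
\]
These are modules over $\bUt$ resp.\ $\bU$ in $\SH(K)$, and $\Phi=\bU\wedge_{\bUt}\widetilde\Phi$.

\begin{theorem}
\label{thm:functor}
\begin{enumerate}
\item The functors $\widetilde\Phi$ and $\Phi$ are symmetric monoidal and preserve the zero object. We have
\[
\widetilde\Phi(\M(X))=\bUt\wedge\Sigma^\infty\R X_+\qquad\text{and}\qquad\widetilde\Phi(\mathbb{Z}(n)[2n])=\bUt\wedge T^{2n},
\]
and likewise for $\Phi$.
\item The functor $\Phi$ preserves all colimits. In particular, it is additive and exact.
\item Both functors carry compatible monoidal natural automorphisms $\sigma$. On $\M(X)$, these are induced by the Galois involution of $\R X$.
\item There is a natural equivalence $p^\ast\widetilde\Phi(E)\simeq\KM\wedge_{\HZ}(E\otimes E)_L$, under which $\sigma$ exchanges the two factors.
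\end{enumerate}
\end{theorem}

\begin{proof}
(1) Relative tensor products are geometric realizations of bar constructions. By (N1), $\N$ therefore induces a symmetric monoidal functor from $\HZ$-modules to $\N(\HZ)$-modules. It sends $\HZ\wedge E_0$ to $\N(\HZ)\wedge\N(E_0)$, so the formulas follow from (N2).

(2) By (N1), $\Phi$ preserves sifted colimits, so it suffices to treat binary sums. Let $G$ be the cofiber of the map of $\N(\HZ)$-modules $\N(E_L)\oplus\N(E'_L)\to\N(E_L\oplus E'_L)$. By (N3), its underlying spectrum has the form $p_\sharp G'$. The projection formula and $p^\ast\bU=0$ show that every term $\bU\wedge\N(\HZ)^{\wedge m}\wedge G$ of the bar construction vanishes. Hence $\bU\wedge_{\N(\HZ)}G=0$.

(3) The Galois involution is an automorphism of the span $\op{Spec}F\leftarrow\op{Spec}L\to\op{Spec}K$. By (N1), it acts on the symmetric monoidal functor $E\mapsto\N(E_L)$ from $\SH(F)$ to $\SH(K)$. So it acts on the ring $\N(\HZ)$, and semilinearly on the modules $\N(E_L)$. By Proposition~\ref{prop:key}(3), the maps from $\N(\HZ)$ to $\bUt$ and $\bU$ are canonically equivariant for the trivial action on the targets. Hence the action passes to $\widetilde\Phi$ and $\Phi$.

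(4) By (N4), $p^\ast\N(E_L)\simeq E_L\wedge E_L$. The factors are indexed by the two points of $\op{Spec}(L\otimes_KL)$, which $\sigma$ exchanges. The only ring map from $\HZ\wedge\HZ$ to $p^\ast\bUt=\KM$ is multiplication followed by truncation. This gives the formula.
\end{proof}

\subsection{Specialization}
We now explain how to return from $K$ to $F$. For a smooth $F$-scheme $X$, let $\pi\colon X_K\to X$ be the projection, viewed as a morphism of small Nisnevich sites.

\begin{lemma}
\label{lem:acyclic}
For $i>0$, the functor $R^i\pi_\ast$ vanishes on $\KMW_j$, $\KM_j$, $\bI^j$, $\bA_j$, $\bU_j$ and $\bUt_j$. Consequently,
\[
\pi_\ast\bU_j=\pi_\ast\bI^j/\pi_\ast\bA_j\qquad\text{and}\qquad\pi_\ast\bUt_j=\pi_\ast\KMW_j/\pi_\ast\bA_{j+1}.
\]
\end{lemma}

\begin{proof}
Let $\mathbf{F}$ be one of $\KMW$, $\KM$ and $\bI^\bullet$. For $Y$ \'etale over $X$, localization and homotopy invariance give an exact sequence
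\[
\HH^i(Y,\mathbf{F}_j)\to\HH^i(Y_{F(t)},\mathbf{F}_j)\to\bigoplus_{z}\HH^i(Y_{F(z)},\mathbf{F}_{j-1}),
\]
where $z$ runs through the closed points of $\mathbb{A}^1_F$. Direct images along finite morphisms are exact, so for $i>0$ the outer terms vanish after sheafification in $Y$. This treats the first three sheaves. The same argument with $\varpi$ in place of $t$ treats $p_\ast\bI^j$.

Consider the doubly infinite complex of sheaves on smooth $K$-schemes
\[
\cdots\to\bI^{j-1}\xrightarrow{\pf}\bI^j\to p_\ast\bI^j\xrightarrow{s_\ast}\bI^j\xrightarrow{\pf}\bI^{j+1}\to\cdots,
\]
where $s_\ast$ is the Scharlau transfer for a nonzero linear form $s\colon L\to K$ with $s(1)=0$. It is exact on every field extension of $K$. This is clear if $t$ is a square in that field, and it is \cite[Theorems 34.4 and 40.3]{ekm} otherwise. The homology sheaves are strictly $\mathbb{A}^1$-invariant and vanish on fields, so they vanish.

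Let $Z_m$, $m\in\mathbb{Z}$, be the sheaves of cocycles of this complex; the $\bA_j$ are among them. All terms of the complex are $\pi_\ast$-acyclic, so $R^i\pi_\ast Z_m\cong R^{i+r}\pi_\ast Z_{m-r}$ for $i>0$ and $r\geq0$. The right-hand side is zero once $i+r>\dim X$. This proves the claim for $\bA_j$, and the remaining claims follow.
\end{proof}

Let $Y$ be a connected smooth $F$-scheme with function field $k$. The uniformizers $\pm t$ of the $t$-adic valuation define ring homomorphisms
\[
\spe_\pm\colon\mathrm{K}^{\mathrm{MW}}_\bullet(k(t))\to\mathrm{K}^{\mathrm{MW}}_\bullet(k),\qquad\eta\mapsto\eta,\quad[(\pm t)^mu]\mapsto[u(0)],
\]
where $u$ is a unit at $t=0$, cf.~\cite[Theorem 3.15 and Lemma 3.16]{morel}. In terms of residues, $\spe_\pm(\alpha)=\langle-1\rangle\partial^{\pm t}([\mp t]\alpha)$. The residue is the boundary map in the localization sequence for $Y\times\{0\}\subset Y\times\mathbb{A}^1$. So we get morphisms of sheaves of rings $\spe_\pm\colon\pi_\ast\KMW_\bullet\to\KMW_\bullet$, natural for all morphisms of smooth $F$-schemes. They are left inverse to base change, and they descend to $\KM_\bullet$ and $\bI^\bullet$. In the same way, the second residue gives $\partial\colon\pi_\ast\bI^j\to\bI^{j-1}$.

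Write a class in $\op{W}(k(t))$ as $\varphi=\varphi_1+\langle t\rangle\varphi_2$, with diagonal forms $\varphi_i$ whose entries are units at $t=0$. Then $\spe_\pm(\varphi)=\varphi_1(0)\pm\varphi_2(0)$ and $\partial(\varphi)=\varphi_2(0)$. Therefore
\begin{equation}
\label{eq:sp}
\spe_+(\varphi)-\spe_-(\varphi)=2\,\partial(\varphi)\qquad\text{and}\qquad\spe_-(\varphi)=-\partial(\pf\varphi).
\end{equation}
The second formula shows that $\spe_-$ annihilates $\pi_\ast\bA_j$ for all $j$. With Lemma~\ref{lem:acyclic} we obtain the following.

\begin{corollary}
\label{cor:sp}
The morphism $\spe_-$ induces natural homomorphisms
\[
\spe\colon\HH^i(X_K,\bUt_j)\to\HH^i(X,\KMW_j)\qquad\text{and}\qquad\spe\colon\HH^i(X_K,\bU_j)\to\HH^i(X,\bI^j).
\]
They are multiplicative and left inverse to base change. They are compatible with each other and with specialization for $\KM_j$.
\end{corollary}

\section{The Pontryagin square: proofs}
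\label{sec:proofs}

\subsection{Definition and formal properties}
A class $x\in\CH^n(X)$ is a morphism $\M(X)\to\mathbb{Z}(n)[2n]$. By Theorem~\ref{thm:functor}(1), we can view $\widetilde\Phi(x)$ as an element of $\HH^{2n}(\R X,\bUt_{2n})$.

\begin{definition}
The Pontryagin square of $x$ is $\PPt(x)=\spe(\Delta^\ast\widetilde\Phi(x))\in\CHW{}^{2n}(X)$.
\end{definition}

The functor $\widetilde\Phi$ is monoidal and preserves the zero object, and $\Delta^\ast$ and $\spe$ are natural ring homomorphisms. So $\PPt$ is natural and multiplicative, and it preserves $0$ and $1$. We have $\PP(x)=\spe(\Delta^\ast\Phi(x))$, which is additive in $x$ by Theorem~\ref{thm:functor}(2). This is Theorem~\ref{thm:main}(2).

By Theorem~\ref{thm:functor}(4), the image of $\Delta^\ast\widetilde\Phi(x)$ in $\CH^{2n}(X_L)$ is $x_L^2$. The base change maps $\CH^{2n}(X)\to\CH^{2n}(X_K)\to\CH^{2n}(X_L)$ are isomorphisms, because $K$ and $L$ are unions of rational function fields over $F$. Specialization is inverse to the first of them. This proves Theorem~\ref{thm:main}(1).

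\begin{remark}
Since $\Phi$ is exact, the same formula defines natural additive maps $\HH^{i}(X,\mathbb{Z}(j))\to\HH^i(X,\bI^{2j})$ on motivic cohomology in all bidegrees.
\end{remark}

\subsection{Squares of Chow--Witt classes}

\begin{proposition}
\label{prop:squares}
Let $a\in\CHW{}^n(X)$ have image $x\in\CH^n(X)$. Then $\PP(x)\equiv a^2$ modulo $2\cdot\HH^{2n}(X,\bI^{2n})$. If $n$ is odd, then $a^2$ vanishes in $\HH^{2n}(X,\bW)$.
\end{proposition}

\begin{proof}
By \eqref{eq:represent}, $a_L$ is a map $\Sigma^\infty X_{L+}\to T^n\wedge\HZt$ which lifts $x_L$. Apply $\N$, compose with $\N(\HZt)\to\Pi(\HZt)=\KMW$, and restrict along $\Delta$. This gives a class $b\in\CHW{}^{2n}(X_K)$. By Proposition~\ref{prop:key}(1), a map $\N(\HZt)\to\bUt$ is determined by its restriction to the unit. So the two such maps which pass through $\KMW$ and through $\N(\HZ)$ agree. Thus $b$ lifts $\Delta^\ast\widetilde\Phi(x)$, and $\PPt(x)=\spe_-(b)$.

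We can compute $b$ over $L$. By (N4), $p^\ast\N(a_L)=a_L\wedge a_L$. The map $\HZt\wedge\HZt\to\KMW$ is unital, so it is the product of the truncation maps. The two identifications of $p^\ast\N(T^n)$, with $T^{2n}$ and with $T^n\wedge T^n$, differ by the linear map
\[
(u_1,v_1,\dots,u_n,v_n)\mapsto\bigl((u_i+\sqrt t\,v_i)_i,\ (u_i-\sqrt t\,v_i)_i\bigr).
\]
Its determinant is $\pm\varpi^n$. From now on we work in $\bI$-cohomology, where we get
\begin{equation}
\label{eq:bL}
b_L=\pm\langle\varpi\rangle^n\,a_L^2.
\end{equation}

Let $\spe'_+$ and $\partial'$ be the specialization and the second residue for the field $L$ and the parameter $\varpi$. We have $t=\varpi^2/4$. So on Witt classes coming from $K$, the morphism $\spe'_+$ agrees with $\spe_+$, and $\partial'$ vanishes. Applying $\spe'_+$ to \eqref{eq:bL} gives $\spe_+(b)=\pm a^2$. By \eqref{eq:sp},
\[
\PP(x)=\pm a^2-2\,\partial(b).
\]
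Here $\partial(b)\in\HH^{2n}(X,\bI^{2n-1})$, and $2$ denotes the morphism $\bI^{2n-1}\to\bI^{2n}$. The class $\partial(b)$ lifts to $\HH^{2n}(X,\bI^{2n})$, and the first claim follows. For odd $n$, applying $\partial'$ to \eqref{eq:bL} gives $a^2=0$ in $\HH^{2n}(X,\bI^{2n-1})=\HH^{2n}(X,\bW)$.
\end{proof}

This establishes Theorem~\ref{thm:main}(3).

\begin{proof}[Proof of Theorem~\ref{thm:frobenius}]
By Theorem~\ref{thm:main}(2), $\PP$ induces a ring homomorphism $\Ch^\bullet(X)\to\HH^\bullet(X,\bI^\bullet)/2$. By Theorem~\ref{thm:main}(1), $\rho\PP(z)=z^2$. Every class in $\HH^n(X,\bI^n)$ lifts to $\CHW{}^n(X)$, so Proposition~\ref{prop:squares} gives $\PP\rho(z)=z^2$, as well as the claim about odd degrees.

Since $\rho\beta=\op{Sq}^2$, the map $\rho$ descends to $\HH^\bullet(X,\bW)/2\to\Ch^\bullet(X)/J$. In the other direction, $\PP(\op{Sq}^2y)=\PP\rho(\beta y)=(\beta y)^2$ modulo $2$, and $\beta y$ vanishes in $\bW$-cohomology. So $\PP$ descends as well.
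\end{proof}

\subsection{Characteristic classes}
For a vector bundle $\mathscr{E}$, the determinant of $\mathscr{E}\oplus\mathscr{E}$ is canonically a square. So this bundle has an untwisted Thom class and an untwisted Euler class.

\begin{lemma}
\label{lem:euler}
If $\mathscr{E}$ has rank $n$, then $\PP(\op{c}_n(\mathscr{E}))=(-1)^{n(n-1)/2}\op{e}(\mathscr{E}\oplus\mathscr{E})$.
\end{lemma}

\begin{proof}
Let $\theta$ be the motivic Thom class of $\mathscr{E}$. By (N2), $\Phi(\theta)$ is a class on the Thom space of $\R\mathscr{E}$, and $\Delta^\ast\R\mathscr{E}=\mathscr{E}_K\oplus\sqrt t\,\mathscr{E}_K$. By the Thom isomorphism, $\Delta^\ast\Phi(\theta)$ is the product of the Thom class of $\mathscr{E}\oplus\mathscr{E}$ with a section $\lambda\in\bU_0(X_K)$. We can compute $\lambda$ locally on $X$, where $\mathscr{E}$ is trivial. There $\Phi(\theta)$ is the standard generator for the coordinates $(u_1,v_1,\dots,u_n,v_n)$. The Thom class of $\mathscr{E}\oplus\mathscr{E}$ is the standard generator for $(u_1,\dots,u_n,v_1,\dots,v_n)$. So $\lambda=(-1)^{n(n-1)/2}$. Now restrict to the zero section and apply $\spe$.
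\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
By Jouanolou's device and naturality, it suffices to treat the universal bundle on $\BGL_r$. Both sides of the formula have the image $\op{c}_i^2+2q_i$ in the Chow ring. By Proposition~\ref{prop:bgl}, it remains to show that $\op{p}_i=\epsilon_i\PP(\op{c}_i)$ in $\bW$-cohomology.

Put $m=\lfloor r/2\rfloor$ and restrict to $(\mathrm{BSL}_2)^m$. The universal bundle becomes the sum of $m$ bundles of rank $2$ with trivial determinant, and a trivial line bundle if $r$ is odd. The $\bW$-cohomology of $(\mathrm{BSL}_2)^m$ is the polynomial algebra $\op{W}(F)[\op{e}_1,\dots,\op{e}_m]$ on the Euler classes of the summands, cf.~\cite{ananyevskiy}. By the Whitney formulas, Theorem~\ref{thm:main}(2) and Lemma~\ref{lem:euler}, we have there
\[
\sum_i\op{p}_i=\prod_{j=1}^m(1+\epsilon\op{e}_j^2)\qquad\text{and}\qquad\sum_i\PP(\op{c}_i)=\prod_{j=1}^m(1-\op{e}_j^2).
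\]
The first formula and Proposition~\ref{prop:bgl} show that the restriction is injective on $\bW$-cohomology. So the claim holds with $\epsilon_{2i}=(-\epsilon)^i$ and $\epsilon_{2i+1}=1$.
\end{proof}

\begin{example}
On $\BGL_r$ we have $\op{Sq}^2\op{c}_j=\op{c}_1\op{c}_j+(j-1)\op{c}_{j+1}$. So the radical of $J$ is generated by the odd Chern classes, and the reduced quotient of $\Ch^\bullet(\BGL_r)/J$ is $\mathbb{F}_2[\op{c}_2,\op{c}_4,\dots]$. The Pontryagin square sends its generators to the even Pontryagin classes. Theorem~\ref{thm:frobenius} extends this feature of the computation in \cite{wendt} to all smooth schemes and quotient stacks.
\end{example}

\subsection{Real points}

\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
The real cycle class map is induced by the normalized signature $2^{-j}\op{sign}$ from $\bI^j$ to the real-\'etale sheaf $\mathbb{Z}$, cf.~\cite{jacobson,hwxz}. Order $K=\mathbb{R}(t)$ so that $-t$ is positive and infinitesimal, and let $K'$ be the real closure. For a smooth $K$-scheme $Y$, put $h^i(Y)=\HH^i_{\mathrm{r\acute{e}t}}(Y_{K'},\mathbb{Z})$. This is the semialgebraic cohomology of $Y(K')$. The form $\pf$ has signature $2$ over $K'$, so the normalized signature factors through $\bU_j$. We get natural maps $\gamma\colon\HH^i(Y,\bU_j)\to h^i(Y)$, also for cohomology with supports.

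Semialgebraic cohomology is invariant under extension of real closed fields \cite{delfs}, and $(\R X)_{K'}$ is the base change of the Weil restriction of $X_{\mathbb{C}}$ to $\mathbb{R}$. Hence
\[
h^i(\R X)=\HH^i(X(\mathbb{C}),\mathbb{Z})\qquad\text{and}\qquad h^i(X_K)=\HH^i(X(\mathbb{R}),\mathbb{Z}),
\]
and $\Delta^\ast$ is the restriction to the real points. The signature of a form $\varphi$ over $\mathbb{R}(t)$ at our ordering equals the signature of $\spe_-(\varphi)$. Evaluating sections of $\pi_\ast\bU_j$ at real points, we see that on $X_K$ the map $\gamma$ is the composite of $\spe$ with the real cycle class map.

It remains to show that $\gamma(\Phi[Z])$ is, up to a universal sign, the complex cycle class of $Z$, for $Z\subseteq X$ integral of codimension $n$. By (N2), both classes are defined in $\HH^{2n}_{Z(\mathbb{C})}(X(\mathbb{C}),\mathbb{Z})$. Restriction to an open subscheme meeting $Z$ is injective on this group. So we may assume that $Z$ is the zero fiber of a smooth map $X\to\mathbb{A}^n$, and by naturality that $(X,Z)=(\mathbb{A}^n,0)$. Then $\Phi[Z]$ is the Thom class of $\mathbb{A}^{2n}$, and both classes are generators of $\HH^{2n}_{0}(\mathbb{C}^n,\mathbb{Z})\cong\mathbb{Z}$.
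\end{proof}

\section{Quadratic traces of correspondences: statement of results}
\label{sec:traces}

\subsection{The trace}
For $X$ smooth and projective, $\chi(X)\in\op{End}(\mathbf{1})=\op{GW}(F)$ is the trace of the identity of $\Sigma^\infty X_+$. For a dualizable motive $E$, we denote by $\op{rk}(E)\in\mathbb{Z}$ the trace of its identity in $\DM(F)$. Thus $\op{rk}(\M(X))$ is the rank of $\chi(X)$.

\begin{theorem}
\label{thm:trace}
For the dualizable objects $E$ of $\DM(F)$ there are additive maps $\tau\colon\op{End}(E)\to\op{W}(F)$ with the following properties.
\begin{enumerate}
\item We have $\tau(gf)=\tau(fg)$ for $f\colon E\to E'$ and $g\colon E'\to E$. Moreover, $\tau(\alpha\otimes\alpha')=\tau(\alpha)\tau(\alpha')$ and $\tau(\op{id}_{\mathbb{Z}})=1$.
\item The function $E\mapsto\tau(\op{id}_E)$ is additive in cofiber sequences. The rank of $\tau(\op{id}_E)$ is congruent to $\op{rk}(E)$ modulo $2$.
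\item If $X$ is smooth and projective, then $\tau(\op{id}_{\M(X)})$ is the Witt class of $\chi(X)$.
\end{enumerate}
\end{theorem}

In particular, for $X$ smooth and projective of dimension $d$, we get a homomorphism $\CH^d(X\times X)\to\op{W}(F)$ which vanishes on commutators and sends the diagonal to $\chi(X)$. Since $\op{GW}(F)=\mathbb{Z}\times_{\mathbb{Z}/2}\op{W}(F)$, the theorem has the following immediate consequence.

\begin{corollary}
The assignment $E\mapsto(\op{rk}(E),\tau(\op{id}_E))$ is a ring homomorphism from the Grothendieck ring of dualizable motives to $\op{GW}(F)$. For smooth projective $X$, it sends $\M(X)$ to $\chi(X)$.
\end{corollary}

Levine and Raksit \cite{lr} identify $\chi(X)$ with the intersection form on Hodge cohomology. In particular, $\chi(X)$ is hyperbolic if $X$ has odd dimension. If $X$ has dimension $2n$, its Witt class is that of the cup product form on $\HH^n(X,\Omega^n)$. So Theorem~\ref{thm:euler} has a purely classical reformulation.

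\begin{corollary}
\label{cor:hodge}
Let $X$ and $Y$ be smooth projective varieties of dimension $2n$ whose Chow motives modulo $2$ are isomorphic. Then the cup product forms on $\HH^n(X,\Omega^n)$ and $\HH^n(Y,\Omega^n)$ are Witt equivalent.
\end{corollary}

\subsection{Examples}

\begin{example}
By the construction in Section~\ref{sec:traceproofs}, the trace of a morphism $f\colon X\to X$ is the specialization of the quadratic Lefschetz number of $\sigma\circ\R f$. If the fixed points are \'etale, this number is the sum of the transfers of the forms $\langle\det(1-d(\sigma\circ\R f))\rangle$, cf.~\cite{hoyois}.

Take $F=\mathbb{Q}$, $X=\mathbb{P}^1$ and $f(z)=z^2$. The fixed points of $z\mapsto\bar z^2$ on $\R\mathbb{P}^1$ are $0$, $\infty$, $1$, and a point with residue field $K(\sqrt{-3t})$. The determinants are $1$, $1$, $-3$ and $-3$. Hence
\[
\tau(f)=\spe\bigl(\langle1,1,-3\rangle+\langle-3\rangle\langle2,-6t\rangle\bigr)=2-\langle2,3,6\rangle.
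\]
On the other hand, $f$ acts on $\M(\mathbb{P}^1)=\mathbb{Z}\oplus\mathbb{Z}(1)[2]$ by $1$ and $2$. The identity of $\mathbb{Z}(1)[2]$ has trace $-1$, because $\chi(\mathbb{P}^1)$ is hyperbolic. So additivity gives $\tau(f)=-1$. The two answers agree, since $\langle2,3,6\rangle\cong\langle2,1,2\rangle\cong\langle1,1,1\rangle$.
\end{example}

\begin{example}
\label{ex:biquadratic}
Let $F=\mathbb{Q}(a,b)$, and let $X$ and $Y$ be the spectra of the algebras
\[
F(\sqrt a,\sqrt b)\times F\times F\qquad\text{and}\qquad F(\sqrt a)\times F(\sqrt b)\times F(\sqrt{ab}).
\]
Over $\mathbb{Z}[1/2]$, both permutation modules are the sum of three trivial characters and the three nontrivial characters of $(\mathbb{Z}/2)^2$. So $X$ and $Y$ have isomorphic motives with $\mathbb{Z}[1/2]$-coefficients. Their Euler characteristics are the trace forms $\langle1,1,1,a,b,ab\rangle$ and $\langle2,2,2,2a,2b,2ab\rangle$. These differ, since their iterated second residues at $a=0$ and $b=0$ are $\langle1\rangle\neq\langle2\rangle$ in $\op{W}(\mathbb{Q})$.
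\end{example}

\section{Quadratic traces of correspondences: proofs}
\label{sec:traceproofs}

Over $\mathbb{R}$, the Euler characteristic of $X(\mathbb{R})$ is the Lefschetz number of complex conjugation on $X(\mathbb{C})$. We imitate this formula, with $\Phi$ in place of complex realization.

\subsection{Proof of Theorem~\ref{thm:trace}}
If $E$ is dualizable, then so is the $\bU$-module $\Phi(E)$. The traces of its endomorphisms lie in $\bU_0(K)$. For $\alpha\in\op{End}(E)$ we define
\[
\tau(\alpha)=\spe\bigl(\op{tr}(\sigma\circ\Phi(\alpha))\bigr)\in\op{W}(F).
\]
This is additive in $\alpha$ because $\Phi$ is additive.

(1) Naturality of $\sigma$ gives
\[
\op{tr}(\sigma\,\Phi(g)\Phi(f))=\op{tr}(\Phi(f)\,\sigma\,\Phi(g))=\op{tr}(\sigma\,\Phi(f)\Phi(g)).
\]
The other two formulas hold because $\Phi$ and $\sigma$ are monoidal and $\spe$ is a ring homomorphism.

(2) The exact functor $\Phi$ sends a cofiber sequence to a cofiber sequence, and $\sigma$ is a coherent endomorphism of the latter. So the first claim is the additivity of traces \cite{gps}. The trace of $\sigma$ on $\Phi(E)$ lifts to the trace of $\sigma$ on $\widetilde\Phi(E)$, which lies in $\bUt_0(K)$. The rank of this lift can be computed over $L$. By Theorem~\ref{thm:functor}(4), it is the trace of the switch map on $E\otimes E$, and this trace is $\op{rk}(E)$. Specialization preserves ranks, so the congruence follows.

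(3) We may assume that $X$ has pure dimension $d$. By Theorem~\ref{thm:functor}, $\tau(\op{id}_{\M(X)})$ is the specialization of the trace $\op{tr}(\sigma)\in\op{GW}(K)$ of the involution $\sigma$ of the smooth projective $K$-scheme $\R X$.

We use the quadratic Lefschetz formula of Hoyois \cite[Theorem 1.3]{hoyois}. It concerns an endomorphism $f$ of a smooth proper scheme, with smooth fixed locus $Z$, such that $1-df$ is invertible on the normal bundle of $Z$. This bundle automorphism defines a stable cohomotopy class $\omega\colon\Sigma^\infty Z_+\to\mathbf{1}$. The formula says that $\op{tr}(f)$ is the composite of $\omega$ with the Becker--Gottlieb transfer $\mathbf{1}\to\Sigma^\infty Z_+$.

In our case, $Z=\Delta(X_K)$, and $\sigma$ acts by $-1$ on the normal bundle, which has rank $d$. Both facts can be checked over $L$, where $\sigma$ exchanges the factors of $X_L\times X_L$. So $1-d\sigma=2$, and the image of $\omega$ in $\HH^0(X_K,\KMW_0)$ is the constant $\langle2^d\rangle$. The composite with the transfer depends only on this image, because $[\mathbf{1},\mathbf{1}]\to[\mathbf{1},\KMW]$ is bijective. Hence
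\[
\op{tr}(\sigma)=\langle2^d\rangle\,\chi(X_K).
\]
For even $d$ the factor is $1$. For odd $d$ it has no effect, since $\chi(X)$ is hyperbolic \cite{lr}. Finally, $\spe$ sends the class of $\chi(X_K)$ to that of $\chi(X)$. \qed

\subsection{Proof of Theorem~\ref{thm:euler}}
Lift an isomorphism modulo $2$ and its inverse to integral correspondences $f\colon\M(X)\to\M(Y)$ and $g\colon\M(Y)\to\M(X)$. Then $gf=\op{id}-2u$ and $fg=\op{id}-2v$ for some $u$ and $v$.

Fix $m\geq1$. Modulo $2^m$, both $gf$ and $fg$ are invertible by the geometric series, and hence so is $f$. Choose an integral correspondence $g_m$ with $g_mf\equiv\op{id}$ and $fg_m\equiv\op{id}$ modulo $2^m$. By additivity of $\tau$ and Theorem~\ref{thm:trace}(1),
\[
\tau(\op{id}_{\M(X)})\equiv\tau(g_mf)=\tau(fg_m)\equiv\tau(\op{id}_{\M(Y)})\pmod{2^m\op{W}(F)}.
\]
We have $2^m\op{W}(F)\subseteq\op{I}^m(F)$, and $\bigcap_m\op{I}^m(F)=0$ by the Arason--Pfister theorem, cf.~\cite{ekm}. By Theorem~\ref{thm:trace}(3), $\chi(X)$ and $\chi(Y)$ therefore have the same Witt class. The same argument with the ordinary trace of $\DM(F)$ in place of $\tau$ shows that they have the same rank. Hence $\chi(X)=\chi(Y)$. \qed

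\begin{thebibliography}{HWXZ21}

\bibitem[AK93]{ak} S.~Akbulut and H.~King. Transcendental submanifolds of $\mathbb{R}^n$. \emph{Comment. Math. Helv.} 68 (1993).

\bibitem[Ana15]{ananyevskiy} A.~Ananyevskiy. The special linear version of the projective bundle theorem. \emph{Compos. Math.} 151 (2015).

\bibitem[Bac17]{bachmann} T.~Bachmann. The generalized slices of Hermitian K-theory. \emph{J. Topol.} 10 (2017).

\bibitem[BH21]{bh} T.~Bachmann and M.~Hoyois. Norms in motivic homotopy theory. \emph{Ast\'erisque} 425 (2021).

\bibitem[BW25]{bw} T.~Brazelton and M.~Wendt. The Chow--Witt rings of the classifying space of quadratically oriented bundles. arXiv:2501.06302.

\bibitem[Del91]{delfs} H.~Delfs. \emph{Homology of locally semialgebraic spaces.} Lecture Notes in Math. 1484, Springer, 1991.

\bibitem[EKM08]{ekm} R.~Elman, N.~Karpenko and A.~Merkurjev. \emph{The algebraic and geometric theory of quadratic forms.} AMS Colloq. Publ. 56, 2008.

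\bibitem[FM87]{fm} W.~Fulton and R.~MacPherson. Characteristic classes of direct image bundles for covering maps. \emph{Ann. of Math.} 125 (1987).

\bibitem[GPS14]{gps} M.~Groth, K.~Ponto and M.~Shulman. The additivity of traces in monoidal derivators. \emph{J. K-Theory} 14 (2014).

\bibitem[HHR16]{hhr} M.~Hill, M.~Hopkins and D.~Ravenel. On the nonexistence of elements of Kervaire invariant one. \emph{Ann. of Math.} 184 (2016).

\bibitem[HW19]{hw} J.~Hornbostel and M.~Wendt. Chow--Witt rings of classifying spaces for symplectic and special linear groups. \emph{J. Topol.} 12 (2019).

\bibitem[HWXZ21]{hwxz} J.~Hornbostel, M.~Wendt, H.~Xie and M.~Zibrowius. The real cycle class map. \emph{Ann. K-Theory} 6 (2021).

\bibitem[Hoy14]{hoyois} M.~Hoyois. A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula. \emph{Algebr. Geom. Topol.} 14 (2014).

\bibitem[HMW23]{hmw} T.~Hudson, \'A.~K.~Matszangosz and M.~Wendt. Chow--Witt rings and topology of flag varieties. arXiv:2302.11003.

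\bibitem[Jac17]{jacobson} J.~Jacobson. Real cohomology and the powers of the fundamental ideal in the Witt ring. \emph{Ann. K-Theory} 2 (2017).

\bibitem[Kar00]{karpenko} N.~Karpenko. Weil transfer of algebraic cycles. \emph{Indag. Math.} 11 (2000).

\bibitem[LR20]{lr} M.~Levine and A.~Raksit. Motivic Gau\ss--Bonnet formulas. \emph{Algebra Number Theory} 14 (2020).

\bibitem[MMW26]{mmw} L.~Mantovani, \'A.~K.~Matszangosz and M.~Wendt. Equivariant real cycle class map and Witt-sheaf cohomology of classifying spaces. arXiv:2602.20367.

\bibitem[MVW06]{mvw} C.~Mazza, V.~Voevodsky and C.~Weibel. \emph{Lecture notes on motivic cohomology.} Clay Math. Monogr. 2, 2006.

\bibitem[Mor04]{morel:intro} F.~Morel. An introduction to $\mathbb{A}^1$-homotopy theory. In: \emph{Contemporary developments in algebraic K-theory}, ICTP Lect. Notes XV, 2004.

\bibitem[Mor12]{morel} F.~Morel. \emph{$\mathbb{A}^1$-algebraic topology over a field.} Lecture Notes in Math. 2052, Springer, 2012.

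\bibitem[R{\O}08]{ro} O.~R\"ondigs and P.~A.~{\O}stv{\ae}r. Modules over motivic cohomology. \emph{Adv. Math.} 219 (2008).

\bibitem[Ros03]{rost} M.~Rost. The multiplicative transfer for the Grothendieck--Witt ring. Preprint, 2003.

\bibitem[Wen18]{wendt} M.~Wendt. Chow--Witt rings of Grassmannians. arXiv:1805.06142.

\end{thebibliography}

\end{document}
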